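\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\title[FREQUENCY DEMODULATION BELOW THRESHOLD]{Frequency Demodulation Below Threshold and the KPZ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
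A sinusoid of amplitude $A$, whose frequency is a Brownian motion with variance $\sigma^2$ per unit time, is observed in white noise. We determine the performance of the optimal demodulator and the optimal detector in the weak-signal regime $A^3/\sigma\to0$. The steady-state mean square frequency error is asymptotic to $64\zeta(3)\sigma^4/(\pi^2A^8)$, and the rescaled error converges in law to Pitman's estimator of a Brownian change point. The R\'enyi divergence rate of every order $\alpha>0$ is asymptotic to $\pi^2\alpha(\alpha+1)A^8/(96\sigma^2)$, which gives the optimal trade-off between the two error exponents. The argument shows that the filter converges to the stochastic heat equation with space-time white noise, although the noise in the data depends on time only.
\end{abstract}

\maketitle

\section{Introduction}

Tracking the frequency of a noisy sinusoid is one of the oldest problems of nonlinear filtering. In a standard model one observes the complex process
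\begin{equation}\label{eq:model}
 dY_t=Ae^{i\phi_t}\,dt+dW_t,\qquad \phi_t=\int_0^t\omega_s\,ds,\qquad \omega_t=\sigma b_t,
\end{equation}
where $W=W^1+iW^2$ and $b,W^1,W^2$ are independent standard Brownian motions. This is frequency modulation by a Brownian message, written in terms of the in-phase and quadrature components \cite{VT71}. It is also the two-dimensional phase demodulation problem of Bucy and his collaborators \cite{BHS72}. Closely related models are used in searches for gravitational waves from neutron stars with wandering spin \cite{SSMME16,CM25}.

After a change of units, the model depends only on $A^3/\sigma$. When this ratio is large, linearization leads to the phase-locked loop and to a mean square frequency error $\sqrt2\,\sigma^{3/2}A^{-1/2}$. When it is small, the receiver is \emph{below threshold} and the loop loses lock. The optimal filter then has to be described by an infinite-dimensional equation, and it has been studied through computation and lower bounds. The Cram\'er--Rao type bound of Bobrovsky and Zakai \cite{BZ76} has the order predicted by linearization, and rate-distortion arguments as in \cite{ZZ72} give the order $\sigma^2/A^2$. We know of no earlier determination of the true order below threshold. The companion problem is to decide whether the signal is present at all. For hidden Markov signals the optimal error exponents are Lyapunov exponents of products of random operators, and usually only bounds are available; see Agaskar and Lu \cite{AL15}.

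The closest earlier work concerns a random walker observed through a sequence of noisy images. Kim and Lamacraft \cite{KL24} identified the posterior with a directed polymer in a planted environment. From simulations and a scaling argument they predicted a bounded tracking error and a wedge-shaped log-posterior. Gerbino, Giachetti, Le Doussal and De Luca \cite{GGLD26} study the weak-monitoring limit of such a model by replica methods. In these models every position carries its own independent noise. In \eqref{eq:model} all frequencies share one noise, and the hidden state includes a rapidly rotating phase.

We solve both problems for \eqref{eq:model} to leading order below threshold. The optimal error has order $\sigma^4/A^8$, far above the bounds just mentioned, and we find its constant and its limit law. We also find the optimal error exponents for detection. Both results rest on the fact that products of the noise at two nearby times behave like a white noise on the time-frequency plane. As a result, the logarithm of the filter is governed by the Kardar--Parisi--Zhang (KPZ) equation.

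\subsection{Main results}

Let $\Pp$ be the law of \eqref{eq:model}, and let $\Pp_0$ be the law under which $Y=W$. Write $\cY_t=\sigma(Y_s:s\le t)$ and $\wh\omega_t=\E[\omega_t\mid\cY_t]$. Let $L_t$ be the density of $\Pp$ with respect to $\Pp_0$ on $\cY_t$. Set
\begin{equation}\label{eq:scales}
 a=\frac{2\sigma}{\pi A^3},\qquad t_*=\frac{4\sigma^2}{\pi^2A^8},\qquad w_*=\frac{2\sigma^2}{\pi A^4}.
\end{equation}
The weak-signal limit is $a\to\infty$. For a two-sided standard Brownian motion $B$, define
\begin{equation}\label{eq:pitman}
 V(x)=B(x)-\frac{|x|}2,\qquad \Theta=\frac{\int_\R xe^{V(x)}\,dx}{\int_\R e^{V(x)}\,dx}.
\end{equation}
The symmetric random variable $\Theta$ is the limiting error of Pitman's estimator of a change point \cite{IH81}. Rubin and Song \cite{RS95} proved that $\E\Theta^2=16\zeta(3)$, where $\zeta$ is the Riemann zeta function.

\begin{theorem}[Frequency error]\label{thm:error}
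If $a\to\infty$ and $t/t_*\to\infty$ in any manner, then
\begin{equation}\label{eq:main}
 \frac{\omega_t-\wh\omega_t}{w_*}\Longrightarrow\Theta,
 \qquad
 \E(\omega_t-\wh\omega_t)^2=(1+o(1))\,\frac{64\,\zeta(3)}{\pi^2}\,\frac{\sigma^4}{A^8}.
\end{equation}
\end{theorem}

The mean square error is nondecreasing in $t$. Thus \eqref{eq:main} applies in particular to the steady state, where $t\to\infty$ first.

We next consider detection. The R\'enyi divergences between the two hypotheses are
\[
 D_\alpha(t)=\frac{\log\E_0L_t^\alpha}{\alpha-1}\quad(\alpha>0,\ \alpha\ne1),
 \qquad D_1(t)=\E_0[L_t\log L_t].
\]

\begin{theorem}[Divergence rates]\label{thm:renyi}
For every $\alpha>0$ the limit $d_\alpha=\lim_{t\to\infty}D_\alpha(t)/t$ exists, and
\begin{equation}\label{eq:renyi}
 \lim_{a\to\infty}t_*\,d_\alpha=\frac{\alpha(\alpha+1)}{24}.
\end{equation}
\end{theorem}

This determines the optimal pairs of error exponents, and also how well the phase can be tracked.

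\begin{corollary}[Error exponents and phase coherence]\label{cor:exponents}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $\alpha\in(0,1)$. Let $\beta_t$ be the least probability of missing the signal among $\cY_t$-measurable tests whose false-alarm probability is at most $\exp\{-\alpha^3t/(12t_*)\}$. Then
\[
 \lim_{a\to\infty}\limsup_{t\to\infty}\left|\frac{t_*}{t}\log\beta_t+\frac{(1-\alpha)^2(1+2\alpha)}{24}\right|=0.
\]
\item[(b)] As $a\to\infty$,
\[
 \lim_{t\to\infty}\E\left|\E[e^{i\phi_t}\mid\cY_t]\right|^2=(1+o(1))\,\frac{\pi^2A^6}{24\,\sigma^2}.
\]
\end{enumerate}
\end{corollary}

The last result describes the filter on the time scale $t_*$. Let $\xi$ be space-time white noise, and let $\cZ(s,x;t,y)$ be the fundamental solution of the stochastic heat equation
\begin{equation}\label{eq:she}
 \partial_tZ=\tfrac12\partial_y^2Z+Z\xi.
\end{equation}

\begin{theorem}[Scaling limit of the filter]\label{thm:she}
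Fix $T>0$ and put $t=Tt_*$. Let $g_1,\dots,g_m$ be continuous functions of at most exponential growth. Under $\Pp_0$, as $a\to\infty$,
\[
 \left\{L_t\,\E[g_j(\omega_t/w_*)\mid\cY_t]\right\}_{j=1}^m
 \Longrightarrow
 \left\{\int_\R \cZ(0,0;T,y)g_j(y)\,dy\right\}_{j=1}^m.
\]
\end{theorem}

\subsection{Proof strategy and organization}

Section~\ref{sec:prelim} collects facts about \eqref{eq:she} and rescales the model. Section~\ref{sec:limit} proves Theorem~\ref{thm:she}. We construct quadratic statistics of the data that converge to $\xi$ when the signal is absent. When it is present, they converge to $\xi$ plus the occupation measure of the frequency. A sharp second-moment bound then shows that these statistics carry asymptotically all the information in the data. The description of \eqref{eq:she} as the density of a randomly shifted white noise is taken from Quastel, Ram\'irez and Vir\'ag \cite{QRV22}.

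The other theorems require an exchange of the limits $t\to\infty$ and $a\to\infty$. Section~\ref{sec:rates} does this for the divergence rates, using subadditivity in one direction and coarse graining, in the spirit of \cite{CV06}, in the other. The constant in \eqref{eq:renyi} comes from the moment asymptotics of Das and Tsai \cite{DT21}.

Section~\ref{sec:error} proves Theorem~\ref{thm:error} in three steps. A multiscale estimator bounds the error uniformly in $a$ and $t$. Time reversal shows that the limiting filter has a stationary posterior proportional to $e^V$. Finally, an entropy argument of the kind used in \cite{COC99} shows that the limiting filter forgets its initial law.

\section{Preliminaries}\label{sec:prelim}

\subsection{The stochastic heat equation}

Let $p_t$ be the centered Gaussian density of variance $t$. For a finite measure $\mu$ on $\R$, put
\[
 \cZ_T(\mu;g)=\iint\mu(dx)\,\cZ(0,x;T,y)\,g(y)\,dy,\qquad \cZ_T(\mu)=\cZ_T(\mu;1).
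\]
We use the following properties. See \cite{AKQ14,AJRS22} for the construction by chaos expansion and for the first two items.

\begin{itemize}
\item \emph{Flow property.} The field $\cZ$ is continuous, strictly positive and translation invariant in law. It satisfies the Chapman--Kolmogorov equation and is independent over disjoint time intervals.

\item \emph{One-point law.} The law of $\cZ(s,x;s+t,y)/p_t(y-x)$ depends only on $t$. Its moments $c_\alpha(t)$, $\alpha>0$, are finite, and $c_1(t)=1$.

\item \emph{Moment exponents.} By \cite[Theorem~1.2(a)]{DT21}, for every $\alpha>0$,
\begin{equation}\label{eq:DT}
 \lim_{t\to\infty}\frac1t\log c_\alpha(t)=\Lambda(\alpha):=\frac{\alpha^3-\alpha}{24}.
\end{equation}

\item \emph{Second moment.} For fixed $T$ and $c>0$, set
\begin{equation}\label{eq:Gamma}
 \Gamma_c(\mu)=\mu(\R)^2+\sum_{k\ge1}c^k\int_{\tau_j>0,\ \tau_1+\dots+\tau_k\le T}
 \|p_{\tau_k}*\mu\|_2^2\prod_{j<k}\|p_{\tau_j}\|_2^2\,d\tau .
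\end{equation}
Since $\|p_\tau\|_2^2=(4\pi\tau)^{-1/2}$, the series converges, and it is jointly continuous in $c$ and $\mu$ for the weak topology. The chaos expansion gives $\E\cZ_T(\mu;e^{\theta x})^2=e^{\theta^2T}\Gamma_1(e^{\theta x}\mu)$.

\item \emph{Time reversal.} Let $h^\theta$ be the logarithm of the solution of \eqref{eq:she} started from $e^{B(x)+\theta x}$, with $B$ independent of $\xi$. As processes in $(s,x)\in[0,T]\times\R$,
\begin{equation}\label{eq:reversal}
 h^\theta(T,0)-h^\theta(T-s,x)\overset d=h^{-\theta}(s,x).
\end{equation}
\end{itemize}

We recall why \eqref{eq:reversal} holds. Bertini and Giacomin \cite{BG97} obtain $h^0$ as the scaling limit of the height function of the stationary weakly asymmetric exclusion process at density $1/2$. Reversing time exchanges the two jump rates, and changing the sign of the height exchanges them back. The centering is linear in time, so \eqref{eq:reversal} passes to the limit when $\theta=0$. The general case follows from the shear identity $h^\theta(s,x)\overset d=h^0(s,x+\theta s)+\theta x+\theta^2s/2$ and the spatial stationarity of the increments of $h^0$.

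\subsection{The rescaled model}

From now on, time is measured in units of $t_*$ and frequency in units of $w_*$, and $Y$ is divided by $\sqrt{t_*}$. Since $w_*^2=\sigma^2t_*$, $a^2=A^2t_*$ and $t_*w_*=\pi a^4/2$, the model becomes
\begin{equation}\label{eq:rescaled}
 dY_s=ae^{i\phi_s}\,ds+dW_s,\qquad \phi_s=\phi_0+\kappa\int_0^sX_u\,du,\qquad \kappa=\frac{\pi a^4}2,
\end{equation}
where $X-X_0$ is a standard Brownian motion. We allow $(\phi_0,X_0)$ to have any law $\nu$, independent of the driving Brownian motions. The law of the model is $\Pp^{a,\nu}$, and $\bar\nu$ is the law of $X_0$. The original model has $\nu=\delta_0$. Averaging over the signal with $Y$ fixed, put
\begin{equation}\label{eq:L}
 L_T(\nu;g)=\E_{\phi,X}\left[g(X_T)\exp\left\{a\Re\int_0^Te^{-i\phi_s}\,dY_s-\frac{a^2T}2\right\}\right],
\end{equation}
and $L_T(\nu)=L_T(\nu;1)$. By the Cameron--Martin theorem, for bounded $\cY_T$-measurable $F$,
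\begin{equation}\label{eq:bayes}
 \E^{a,\nu}[g(X_T)F]=\E_0[L_T(\nu;g)F].
\end{equation}

Multiplying $dY_s$ by $e^{-i(\theta+\kappa zs)}$ preserves $\Pp_0$ and translates the initial state by $-(\theta,z)$. We call this \emph{demodulation}. By the Markov property it can also be applied after a time $t$, with $(\theta,z)$ depending on the signal and the noise up to time $t$.

\subsection{The limiting model}

Let $\cT$ be the class of real functions $\psi(x)=\int\wh\psi(k)e^{ikx}\,dk$ with $\wh\psi\in C_c^\infty(\R)$. For a bounded interval $J\subset[0,\infty)$, write $\xi(J,\psi)=\xi(\1_J\otimes\psi)$. The variables with $J\subset[0,T]$ generate the noise up to time $T$.

In the model $a=\infty$, the process $X$ is a Brownian motion with initial law $\mu$, independent of $\xi$. The data are
\[
 Q^\infty(J,\psi)=\xi(J,\psi)+\int_J\psi(X_s)\,ds,
\]
and $\cY_T$ is generated by those with $J\subset[0,T]$. The analogue of \eqref{eq:bayes} is
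\begin{equation}\label{eq:shift}
 \E^{\infty,\mu}[g(X_T)F(Q^\infty)]=\E[\cZ_T(\mu;g)F(\xi)],
\end{equation}
see \cite[Theorem~4]{QRV22}. To check it, let $f$ be a linear combination of functions $\1_J\otimes\psi$ and take $F(\xi)=\exp\{\xi(f)-\|f\|_2^2/2\}$. By the chaos expansion both sides equal $\E[g(X_T)\exp\int_0^Tf(s,X_s)\,ds]$, and Laplace transforms determine measures. In this model demodulation means translation in space.

\section{Scaling limit of the filter}\label{sec:limit}

For $a<\infty$, define the iterated It\^o integral
\begin{equation}\label{eq:Q}
 Q^a(J,\psi)=\pi a^2\Re\int_J\left(\int_{J\cap[0,s)}\wh\psi(\kappa(s-s'))\,\overline{dY_{s'}}\right)dY_s .
\end{equation}
Such lag products are familiar in frequency estimation \cite{LR95}. Let $\xi^a(J,\psi)$ be the same expression with $W$ in place of $Y$, and define $R^a$ by
\[
 Q^a(J,\psi)=\xi^a(J,\psi)+\int_J\psi(X_s)\,ds+R^a(J,\psi).
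\]
Put $n_q(\psi)=\int|k|^q|\wh\psi(k)|\,dk$.

\begin{proposition}[Lag statistics]\label{prop:lag}
Let $p\ge2$ and $\tau=|J|$. Under $\Pp^{a,\nu}$, uniformly in $\nu$,
\begin{align}
 \|\xi^a(J,\psi)\|_p&\le C_p\,\tau^{1/2}\|\psi\|_2,\label{eq:noise}\\
 \|R^a(J,\psi)\|_p&\le C_p\left(a^{-1}\tau^{1/2}n_0(\psi)+a^{-2}\tau\,n_{3/2}(\psi)+a^{-4}n_1(\psi)\right).\label{eq:rest}
\end{align}
As $a\to\infty$, $\xi^a\Rightarrow\xi$ in finite-dimensional distributions.
\end{proposition}

Since $\xi^a$ is independent of $X$, it follows that
\begin{equation}\label{eq:joint}
 a\to\infty,\quad\bar\nu\Rightarrow\mu\qquad\text{implies}\qquad (X_T,Q^a)\Longrightarrow(X_T,Q^\infty)
\end{equation}
in finite-dimensional distributions.

The second ingredient is a bound on the second moment. For $r\ge1$, let $L^{[r]}_T$ be defined by \eqref{eq:L} with $ra$ in place of $a$ in the exponent, and with $\kappa$ unchanged.

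\begin{proposition}[Second moment]\label{prop:second}
There are absolute constants $C,\eps_0>0$ with the following property. Suppose that $\eps=r^2a^{-2/3}\le\eps_0$ and that $\mu=e^{\theta x}\bar\nu$ is finite. Then, with $c=r^4(1+C\eps)$,
\[
 \E_0L^{[r]}_T(\nu;e^{\theta x})^2\le e^{\theta^2T}\left(\Gamma_c(\mu)+C\eps\,\mu(\R)^2\,\Gamma_c(\delta_0)\right).
\]
\end{proposition}

\subsection{Lag statistics}

\begin{proof}[Proof of Proposition~\ref{prop:lag}]
Let $s_0$ be the left endpoint of $J$. We have $\xi^a(J,\psi)=\Re\int H_s\,dW_s$, where
\[
 H_s=\pi a^2\1_J(s)\int_{s_0}^s\wh\psi(\kappa(s-s'))\,\overline{dW_{s'}} .
\]
This is the terminal value of a martingale with quadratic variation $\int|H_s|^2ds$. Each $H_s$ is centered Gaussian. For $s\in J$, the relation $2\pi^2a^4/\kappa=4\pi$ gives
\[
 \E|H_s|^2=4\pi\int_0^{\kappa(s-s_0)}|\wh\psi(k)|^2\,dk\le\|\psi\|_2^2 .
\]
The Burkholder and Minkowski inequalities yield \eqref{eq:noise}.

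Now take a finite linear combination of the $\xi^a(J_j,\psi_j)$, and let $H$ and $f$ be the corresponding combinations of the integrands and of the functions $\1_{J_j}\otimes\psi_j$. If $s$ is not an endpoint of any $J_j$, then $\E|H_s|^2=\|f(s,\cdot)\|_2^2$ for all large $a$. The fourth moments of $H_s$ are bounded. Because the $\wh\psi_j$ have compact support, $H_s$ and $H_{s'}$ are independent when $|s-s'|>C/\kappa$. Hence $\int|H_s|^2ds\to\|f\|_2^2$ in $L^2$. The martingale central limit theorem and the Cram\'er--Wold device give $\xi^a\Rightarrow\xi$.

To prove \eqref{eq:rest}, substitute \eqref{eq:rescaled} into \eqref{eq:Q}. Given the signal, each of the two mixed terms is a Wiener integral over $J$. Its integrand has modulus at most $\pi a^3n_0(\psi)/\kappa=2n_0(\psi)/a$. This gives the first term of \eqref{eq:rest}. The term containing no noise is
\[
 \int_J2\Re\int_0^{\kappa(s-s_0)}\wh\psi(k)\,e^{ik\bar X(s,k/\kappa)}\,dk\,ds,
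 \qquad \bar X(s,u)=\frac1u\int_{s-u}^sX_{s'}\,ds' .
\]
Since $\|\bar X(s,u)-X_s\|_p\le C_pu^{1/2}$, replacing $\bar X$ by $X_s$ costs at most $C_p\tau\kappa^{-1/2}n_{3/2}(\psi)$ in $L^p$. Extending the $k$-integral to $(0,\infty)$ costs at most $2n_1(\psi)/\kappa$. The resulting expression is $\int_J\psi(X_s)\,ds$.
\end{proof}

\subsection{Second moment}

We expand the second moment as a one-dimensional gas of charges $\pm1$, as in \cite{EL62}. Only pairs of adjacent opposite charges survive in the limit.

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Let $(\phi,X)$ and $(\phi',X')$ be independent signals. Put $\Phi=\phi-\phi'$ and $\lambda=r^2a^2/2$. Integrating over $Y$ gives
\[
 \E_0L^{[r]}_T(\nu;e^{\theta x})^2=\E\left[e^{\theta(X_T+X_T')}\exp\left\{\lambda\int_0^T(e^{i\Phi_t}+e^{-i\Phi_t})\,dt\right\}\right].
\]
The sum of the two driving Brownian motions is independent of their difference, and it contributes the factor $e^{\theta^2T}$. The factor $e^{\theta(X_0+X_0')}$ can be absorbed into $\nu$. By homogeneity we may therefore assume that $\theta=0$, so that $\mu=\bar\nu$ is a probability measure.

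Expand the exponential. A term is indexed by times $T>t_1>\dots>t_n>0$ and signs $q_j=\pm1$. Define
\[
 N(t)=\sum_{j:\,t_j>t}q_j,\qquad M(t)=\kappa\int_t^TN(s)\,ds .
\]
Write $X-X'=X_0-X_0'+\sqrt2\,\widetilde B$ with $\widetilde B$ a standard Brownian motion. Then
\[
 \sum_jq_j\Phi_{t_j}=N(0)\Phi_0+M(0)(X_0-X_0')+\sqrt2\int_0^TM\,d\widetilde B .
\]
The second moment is therefore the sum over $n$ and the signs, and the integral over the times, of the nonnegative weight
\begin{equation}\label{eq:weight}
 \lambda^n\left|\int e^{i(N(0)\phi+M(0)x)}\,\nu(d\phi,dx)\right|^2\exp\left\{-\int_0^TM(t)^2\,dt\right\}.
\end{equation}

Read a configuration backward from time $T$. The path $N$ makes $k\ge0$ complete excursions from zero. If $N(0)\ne0$, these are followed by one incomplete excursion. After the $j$th complete excursion, $N$ vanishes on an interval of length $\tau_j$, where $M$ has a constant value $M_j$. Put $M_0=0$. We use as coordinates the $\tau_j$ and the lengths of the intervals of constancy of $N$ inside the excursions. This change of variables has Jacobian one. We obtain an upper bound by keeping only the constraint $\tau_1+\dots+\tau_k\le T$.

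Consider a complete excursion with $m+2$ jumps, where $m\ge0$. It has $m+1$ intervals of constancy, with lengths $u_l$ and levels $N_l$. The levels have a common sign and satisfy $1\le|N_l|\le m+2$. Thus $M$ is monotone during the excursion. It moves by $v_l=\kappa|N_l|u_l$ on the $l$th interval, and $du_l\le dv_l/\kappa$. If the total displacement is $\rho=\sum_lv_l$, then $M$ sweeps an interval of length $\rho$ at speed at most $\kappa(m+2)$. Hence, over the excursion,
\[
 \int M^2\,dt\ge\frac{\rho^3}{12\kappa(m+2)} .
\]
The direction of the displacement determines the first and last signs, leaving at most $2^m$ choices. The total weight of the excursions that lead from $M_{j-1}$ into $dM_j$ is therefore at most $dM_j$ times
\[
 \frac{\lambda^2}{\kappa}\sum_{m\ge0}\left(\frac{2\lambda}\kappa\right)^m\frac{\rho^m}{m!}\,e^{-\rho^3/(12\kappa(m+2))},
 \qquad \rho=|M_j-M_{j-1}| .
\]
Put $\rho=\kappa^{1/3}y$. We have $\lambda^2/\kappa=r^4/(2\pi)$ and $2\lambda\kappa^{-2/3}\le\eps$. For $m\ge1$,
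\[
 \sup_{y\ge0}\frac{y^m}{m!}e^{-y^3/(12(m+2))}=\frac1{m!}\left(\frac{4m(m+2)}e\right)^{m/3}\le C^m .
\]
For small $\eps_0$, the weight is thus at most $c\,dM_j/(2\pi)$, uniformly in $M_{j-1}$.

An incomplete excursion with $m\ge1$ jumps has $m$ intervals of constancy and at most $2^m$ choices of signs. The same change of variables bounds the total weight of incomplete excursions, from any starting value of $M$, by
\[
 \sum_{m\ge1}\eps^m\int_0^\infty\frac{y^{m-1}}{(m-1)!}\,e^{-y^3/(12m)}\,dy\le\sum_{m\ge1}(C\eps)^m\le C'\eps .
\]

It remains to integrate over the $M_j$. By Plancherel's identity,
\[
 \frac1{2\pi}\int_\R e^{-\tau M^2}\left|\int e^{iMx}\mu(dx)\right|^2dM=\|p_\tau*\mu\|_2^2 .
\]
If $N(0)=0$, then $M(0)=M_k$. We use the identity with $\mu$ for $j=k$ and with $\delta_0$ for $j<k$. These configurations contribute at most $\Gamma_c(\mu)$. If $N(0)\ne0$, we bound the squared modulus in \eqref{eq:weight} by one and obtain at most $C'\eps\,\Gamma_c(\delta_0)$.
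\end{proof}

\subsection{Proof of the scaling limit}

Theorem~\ref{thm:she} is the case $\nu=\delta_0$ of the next statement.

\begin{proposition}[Convergence from general initial laws]\label{prop:conv}
Let $a\to\infty$ along a sequence. Suppose that the laws $\bar\nu=\bar\nu_a$ are supported in a fixed compact set and converge weakly to $\mu$. For finitely many continuous $g_j$ of at most exponential growth, under $\Pp_0$,
\[
 \{L_T(\nu;g_j)\}_j\Longrightarrow\{\cZ_T(\mu;g_j)\}_j .
\]
Moreover, $\E_0L_T(\nu)^\alpha\to\E\cZ_T(\mu)^\alpha$ for every $\alpha>0$.
\end{proposition}

\begin{proof}
First let $g(x)=e^{\theta x}$. Let $F$ be a bounded continuous function of finitely many coordinates $(J,\psi)$ with $J\subset[0,T]$. By \eqref{eq:bayes},
\[
 \E_0\left(L_T(\nu;g)-F(Q^a)\right)^2=\E_0L_T(\nu;g)^2-2\E^{a,\nu}[g(X_T)F(Q^a)]+\E_0F(Q^a)^2 .
\]
Apply Proposition~\ref{prop:second} with $r=1$ to the first term. For the second, use \eqref{eq:joint}, the uniform integrability of $g(X_T)$, and \eqref{eq:shift}. For the third, note that $Q^a=\xi^a$ under $\Pp_0$. This gives
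\[
 \limsup_{a\to\infty}\E_0\left(L_T(\nu;g)-F(Q^a)\right)^2\le\E\left(\cZ_T(\mu;g)-F(\xi)\right)^2 .
\]
The right side can be made arbitrarily small by the choice of $F$. Since $\xi^a\Rightarrow\xi$, joint convergence follows for linear combinations of exponentials.

These combinations are dense in $L^1(p_{2T}(x)dx)$, by uniqueness of the Laplace transform. The densities of $X_T$ are bounded by $Cp_{2T}$, so
\[
 \E_0|L_T(\nu;g)-L_T(\nu;g')|\le C\int|g-g'|\,p_{2T},
\]
and the same holds for $\cZ_T$. This extends the convergence to general $g_j$.

Finally, the Ornstein--Uhlenbeck operator with correlation $1/r$ maps $L^{[r]}_T(\nu)$ to $L_T(\nu)$. Nelson's hypercontractive inequality \cite[Chapter~5]{Jan97} gives $\|L_T(\nu)\|_{1+r^2}\le\|L_T^{[r]}(\nu)\|_2$. By Proposition~\ref{prop:second}, every moment of $L_T(\nu)$ stays bounded as $a\to\infty$. Hence the moments converge.
\end{proof}

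\section{Divergence rates}\label{sec:rates}

We first transfer \eqref{eq:DT} to a free endpoint, uniformly in the initial law.

\begin{lemma}[Moments with a free endpoint]\label{lem:free}
For every $\alpha>0$, uniformly over probability measures $\mu$ on $[0,1]$,
\[
 \lim_{T\to\infty}\frac1T\log\E\cZ_T(\mu)^\alpha=\Lambda(\alpha).
\]
\end{lemma}

\begin{proof}
The variable $\cZ_T(\mu)$ is an average of the ratios $\cZ(0,x;T,y)/p_T(y-x)$. By Jensen's inequality, $\E\cZ_T(\mu)^\alpha$ is at most $c_\alpha(T)$ for $\alpha\ge1$ and at least $c_\alpha(T)$ for $\alpha\le1$. We need the reverse bounds up to polynomial factors.

Let $u\in\{1/2,1\}$, and let $U$ be the integral of $\cZ(s,x;s+u,y)$ against a deterministic nonnegative measure in $(x,y)$. Minkowski's inequality gives $\|U\|_q\le C_q\E U$ for all $q\ge1$. By H\"older's inequality, $\E U^\alpha\asymp(\E U)^\alpha$, with constants depending only on $\alpha$. After conditioning on the remaining noise, we may therefore replace $\cZ$ by the heat kernel on a time interval of length $u$, changing the $\alpha$th moment by a bounded factor. For $T>2$, set
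\[
 G(f,g)=\E\left(\iint f(x)\cZ(1,x;T-1,y)g(y)\,dx\,dy\right)^\alpha .
\]
Making the replacement at both ends gives
\begin{gather*}
 \E\cZ_T(\mu)^\alpha\asymp G(p_1*\mu,1),\qquad
 p_{T-1/2}(0)^\alpha c_\alpha(T-\tfrac12)\asymp G(p_{1/2},p_1),\\
 p_T(j-l)^\alpha c_\alpha(T)\asymp G(p_1(\cdot-l),p_1(\cdot-j)).
\end{gather*}
We also have the pointwise bounds
\[
 C^{-1}p_{1/2}\le p_1*\mu\le C(p_1+p_1(\cdot-1)),\qquad p_1\le1\le C\sum_{j\in\mathbb Z}p_1(\cdot-j).
\]
The lower bounds yield $\E\cZ_T(\mu)^\alpha\ge C^{-1}T^{-\alpha/2}c_\alpha(T-\frac12)$. For $\alpha<1$, the upper bounds and the subadditivity of $x\mapsto x^\alpha$ yield $\E\cZ_T(\mu)^\alpha\le CTc_\alpha(T)$. Now apply \eqref{eq:DT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renyi}]
In rescaled units the claim is $d_\alpha\to\Lambda(\alpha)/(\alpha-1)$ for $\alpha\ne1$, and $d_1\to1/12$. Let $\nu_s$ be the posterior law of $(\phi_s,X_s)$ given $\cY_s$. The Markov property gives
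\begin{equation}\label{eq:flow}
 L_{s+t}(\nu;g)=L_s(\nu)\,L'_t(\nu_s;g),
\end{equation}
where $L'$ is computed from the increments of $Y$ after time $s$. Under $\Pp_0$ these are independent of $\cY_s$. By demodulation, $L'_t(\nu_s)$ is a mixture of variables with the law of $L_t(\delta_0)$. Jensen's inequality then shows that $D_\alpha(s+t)\le D_\alpha(s)+D_\alpha(t)$ for every $\alpha>0$. Hence $d_\alpha$ exists and equals $\inf_TD_\alpha(T)/T$. For $\alpha\ne1$, Proposition~\ref{prop:conv} and Lemma~\ref{lem:free} give
\[
 \limsup_{a\to\infty}d_\alpha\le\frac{\Lambda(\alpha)}{\alpha-1}.
\]

For the lower bound, fix an integer $T$. Let $\Delta_j=[j,j+1)$, let $\cP$ be the set of initial laws with $\bar\nu([0,1])=1$, and put
\[
 S(\nu)=\sum_{j\in\mathbb Z}\E_0L_T(\nu;\1_{\Delta_j})^\alpha .
\]
Split $L_{nT}(\delta_0)$ according to the cells $\Delta_j$ that contain $X_T,\dots,X_{nT}$. As in \eqref{eq:flow}, each piece is a product of $n$ factors. Each factor starts from a probability measure that is determined by earlier data and carried by the previous cell. Demodulation moves that cell to $\Delta_0$. Since $x^\alpha$ is subadditive for $\alpha<1$ and superadditive for $\alpha>1$, successive conditioning gives
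\begin{equation}\label{eq:coarse}
 \E_0L_{nT}^\alpha\le\Big(\sup_{\cP}S\Big)^n\quad(\alpha<1),\qquad
 \E_0L_{nT}^\alpha\ge\Big(\inf_{\cP}S\Big)^n\quad(\alpha>1).
\end{equation}

Fix $\delta>0$. Take $T$ large and then $a$ large. By Lemma~\ref{lem:free}, Proposition~\ref{prop:conv} and the compactness of the set of probability measures on $[0,1]$,
\[
 \left|\log\E_0L_T(\nu)^\gamma-\Lambda(\gamma)T\right|\le\delta T\qquad\text{for all }\nu\in\cP.
\]
We use this for $\gamma=\alpha$, and also for $\gamma=2\alpha-1$ when $\alpha>1$. For $j\ne0$,
\[
 \E_0L_T(\nu;\1_{\Delta_j})=\Pp^{a,\nu}(X_T\in\Delta_j)\le2e^{-(|j|-1)^2/(2T)} .
\]
If $\alpha<1$, apply Jensen's inequality to the terms with $|j|>T^2$. This gives
\[
 S(\nu)\le(2T^2+1)\,\E_0L_T(\nu)^\alpha+e^{-cT^3}\le e^{(\Lambda(\alpha)+2\delta)T}.
\]
If $\alpha>1$, let $\Delta=\bigcup_{|j|\le T^2}\Delta_j$. By the Cauchy--Schwarz inequality,
\[
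 \E_0L_T(\nu;\1_{\Delta^c})^\alpha\le\left(\E_0L_T(\nu;\1_{\Delta^c})\right)^{1/2}\left(\E_0L_T(\nu)^{2\alpha-1}\right)^{1/2}\le e^{-cT^3}\le2^{-\alpha}.
\]
Since $\|L_T(\nu)\|_\alpha\ge1$, it follows that $\|L_T(\nu;\1_\Delta)\|_\alpha\ge\frac12\|L_T(\nu)\|_\alpha$. Therefore
\[
 S(\nu)\ge2^{-\alpha}(2T^2+1)^{1-\alpha}\,\E_0L_T(\nu)^\alpha\ge e^{(\Lambda(\alpha)-2\delta)T}.
\]
In both cases \eqref{eq:coarse} gives $d_\alpha\ge\Lambda(\alpha)/(\alpha-1)-2\delta/|\alpha-1|$. This proves the claim for $\alpha\ne1$. The case $\alpha=1$ follows because $D_\alpha$ is nondecreasing in $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponents}]
(a) Let $a_n\to\infty$. Choose $t_n\to\infty$ at which the upper limit in the statement is attained up to $1/n$. Choose them so large that $t_n^{-1}\log\E_0L_{t_n}^\gamma\to\Lambda(\gamma)$ for all rational $\gamma>0$. By convexity this holds for all $\gamma>0$. Under the probability measure proportional to $L_{t_n}^\gamma d\Pp_0$, it follows that $t_n^{-1}\log L_{t_n}\to\Lambda'(\gamma)$ in probability. Change of measure gives lower bounds on the tails, and Markov's inequality gives matching upper bounds. Thus, for $\gamma\in(0,1)$,
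\begin{align*}
 -t_n^{-1}\log\Pp_0\left(\log L_{t_n}\ge t_n\Lambda'(\gamma)\right)&\to\gamma\Lambda'(\gamma)-\Lambda(\gamma)=\frac{\gamma^3}{12},\\
 -t_n^{-1}\log\Pp\left(\log L_{t_n}<t_n\Lambda'(\gamma)\right)&\to(\gamma-1)\Lambda'(\gamma)-\Lambda(\gamma)=\frac{(1-\gamma)^2(1+2\gamma)}{24}.
\end{align*}
For $\gamma>\alpha$, the test with threshold $t_n\Lambda'(\gamma)$ eventually meets the false-alarm constraint, so its miss probability is at least $\beta_{t_n}$. For $\gamma<\alpha$ it eventually violates the constraint, so its miss probability is at most $\beta_{t_n}$ by the Neyman--Pearson lemma. Let $\gamma\to\alpha$.

(b) In the original units, put $q(t)=\E|\E[e^{i\phi_t}\mid\cY_t]|^2$. Revealing the state at time $t-T$ and demodulating shows that $q(t)\le q(T)$ for $T\le t$. Kailath's likelihood formula \cite{Kai69} gives $D_1(t)=\frac{A^2}2\int_0^tq(s)\,ds$. Hence $q(t)\to2d_1/A^2$, and we apply \eqref{eq:renyi}.
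\end{proof}

\section{The frequency error}\label{sec:error}

For $a\in[1,\infty]$, write $\wh X_t=\E[X_t\mid\cY_t]$ and $e^a(\nu,t)=\E^{a,\nu}(X_t-\wh X_t)^2$. Put $e^a(t)=e^a(\delta_0,t)$.

For $T\le t$, let $\check X$ be the conditional mean of $X_t$ when the signal and the noise up to time $t-T$ are revealed in addition to $\cY_t$. By demodulation, $X_t-\check X$ has the law of $X_T-\wh X_T$ under $\Pp^{a,\delta_0}$. Orthogonality gives
\begin{equation}\label{eq:genie}
 \E^{a,\nu}(\check X-\wh X_t)^2=e^a(\nu,t)-e^a(T).
\end{equation}
In particular, $e^a(t)$ is nondecreasing. Theorem~\ref{thm:error} will follow from three propositions.

\begin{proposition}[Uniform tracking]\label{prop:track}
There is an absolute constant $C$ such that, for all $a\in[1,\infty]$, all $t\ge0$ and all initial laws,
\[
 \E(X_t-\wh X_t)^4\le C(1+\E X_0^4).
\]
\end{proposition}

\begin{proposition}[Stationary posterior]\label{prop:stationary}
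Let $\mu_V$ be the random probability measure with density proportional to $e^V$. Given $V$, run the model $a=\infty$ from $\mu_V$. For every $T>0$, the law of $X_T-\wh X_T$, averaged over $V$, is that of $\Theta$.
\end{proposition}

\begin{proposition}[Forgetting]\label{prop:forget}
If $\mu$ has a finite fourth moment, then
\[
 \lim_{N\to\infty}\frac1N\sum_{n=1}^N\left(e^\infty(\mu,n)-e^\infty(n)\right)=0 .
\]
\end{proposition}

Fix $\psi_1\in\cT$ with $\psi_1(0)=0$ and $\psi_1'(0)=1$, and put $\psi_R(x)=R\psi_1(x/R)$. Then $\psi_R\in\cT$ and
\begin{equation}\label{eq:psiR}
 |\psi_R(x)-x|\le Cx^2/R .
\end{equation}

\subsection{Uniform tracking}

\begin{proof}[Proof of Proposition~\ref{prop:track}]
For any $\cY_t$-measurable $z$ we have $\|X_t-\wh X_t\|_4\le2\|X_t-z\|_4$. It therefore suffices to construct one good estimator. For $t<1$ take $z=0$. Otherwise choose $n$ with $2^n\le t<2^{n+1}$, and for $0\le k\le n$ set
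\[
 \tau_k=2^{-k}t,\qquad s_k=t-\tau_k,\qquad \ell_k=\tau_k^{2/3}.
\]
Fix $\psi=\psi_R$ such that $|\psi(x)-x|\le1/8$ on $[-1,1]$. Put $z_0=0$. For $k<n$, define
\[
 q_k=\frac2{\tau_k}\,Q^a\left([s_k,s_{k+1}],\psi\Big(\frac{\cdot-z_k}{\ell_k}\Big)\right),\qquad z_{k+1}=z_k+\ell_kq_k',
\]
where $q_k'$ is a point of $[-1,1]\cap\frac1{16}\mathbb Z$ nearest to $q_k$. Each $z_k$ is $\cY_{s_k}$-measurable and takes finitely many values.

The test function in $q_k$ has $L^2$ norm $C\ell_k^{1/2}$, and $n_q$ takes the value $\ell_k^{-q}n_q(\psi)$ on it. Condition on the past at time $s_k$ and apply Proposition~\ref{prop:lag}. For $a=\infty$ use $\xi^\infty=\xi$ and $R^\infty=0$. Since $\psi$ is Lipschitz,
\[
 \left\|q_k-\psi\Big(\frac{X_{s_k}-z_k}{\ell_k}\Big)\right\|_p
 \le C_p\left(\frac{\ell_k^{1/2}}{\tau_k^{1/2}}+\frac{\tau_k^{1/2}}{\ell_k}+\tau_k^{-1/2}+\ell_k^{-3/2}\right)\le C_p\tau_k^{-1/6}.
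\]
Let $E_k=\{|X_{s_k}-z_k|\le\ell_k\}$. Suppose that $E_k$ occurs, that the difference inside this norm is at most $1/8$ in absolute value, and that $|X_{s_{k+1}}-X_{s_k}|\le\ell_k/8$. Then $|X_{s_{k+1}}-z_{k+1}|\le\ell_k/2\le\ell_{k+1}$. Markov's inequality with $p=48$ gives
\[
 \Pp(E_k\setminus E_{k+1})\le C\tau_k^{-8}.
\]

We always have $|z_n-z_k|\le3\ell_k$. On $E_k$, therefore, $|X_t-z_n|\le4\ell_k+|X_t-X_{s_k}|$, and the right side has $L^8$ norm at most $C\ell_k$. On $E_0$, either $E_n$ or some $E_k\setminus E_{k+1}$ occurs. The Cauchy--Schwarz inequality gives
\[
 \E[(X_t-z_n)^4;E_0]\le C\ell_n^4+C\sum_{k<n}\ell_k^4\tau_k^{-4}\le C .
\]
On $E_0^c$ we have $|X_0|>\ell_0\ge\sqrt t$ and $|X_t-z_n|\le4|X_0|+|X_t-X_0|$. Since $X_t-X_0$ is independent of $X_0$, this event contributes at most $C\E X_0^4+Ct^2\,\Pp(|X_0|>\sqrt t)\le C\E X_0^4$.
\end{proof}

\subsection{Stationary posterior}

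For $y\in\R$, put $V_y=V(y+\cdot)-V(y)$. The weight $e^{V(y)}$ has mean one, and by the Cameron--Martin theorem it reverses the drift of $V$ between $0$ and $y$. This gives the re-rooting identity
\begin{equation}\label{eq:reroot}
 \E[e^{V(y)}F(V_y)]=\E F(V),
\end{equation}
which is \cite[Lemma~5.1]{Zha26} in a different normalization.

Let $Z_T(x)=\int e^{V(y)}\cZ(0,y;T,x)\,dy$, with $V$ independent of $\xi$. The next lemma is a version of \eqref{eq:reroot} in the time direction. The case $F=1$ is an identity of the type found by Rains \cite{Rai00} and by Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20}. For the KPZ fixed point, the corresponding exponential tilt of a Brownian $V$-profile appears in \cite[Theorem~1.3]{Zha26}.

\begin{lemma}[Tilted invariance]\label{lem:tilt}
For every bounded measurable $F$ on $C(\R)$,
\[
 \E\left[Z_T(0)\,F(\log Z_T-\log Z_T(0))\right]=\E F(V).
\]
\end{lemma}

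\begin{proof}
Both sides define probability measures on $C(\R)$. We may thus assume that $F$ is a bounded continuous function of the values at finitely many points of $[-R,R]$. Let $h=h^{1/2}$, and for $K>0$ put
\[
 I_K=\E\left[e^{h(T,0)-h(0,K)}F(h(T,\cdot)-h(T,0))\right].
\]
We compute the limit as $K\to\infty$ in two ways.

The factor $e^{-h(0,K)}=e^{-B(K)-K/2}$ is a Cameron--Martin density. It changes the law of the initial height into that of $V(x)+(x-K)_+$. If $Z^K$ is the solution with this initial height, then
\[
 I_K=\E[Z_T^K(0)F(\log Z^K_T-\log Z_T^K(0))].
\]
We have $Z^K_T\ge Z_T$, and since $\E e^{V(y)}=1$,
\[
 \E[Z^K_T(x)-Z_T(x)]=\int p_T(x-y)\left(e^{(y-K)_+}-1\right)dy\longrightarrow0 .
\]
Hence $I_K$ converges to the left side of the lemma.

On the other hand, \eqref{eq:reversal} gives $I_K=\E[e^{h^{-1/2}(T,K)}F(-h^{-1/2}(0,\cdot))]$. Averaging over the noise,
\[
 I_K=\int p_T(K-x)\,\E\left[e^{B(x)-x/2}F\big(y\mapsto-B(y)+y/2\big)\right]dx .
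\]
For $x\ge R$, the weight gives $B$ drift one on $[0,x]$. The argument of $F$ then has the law of $V$ on $[-R,R]$, so the expectation equals $\E F(V)$. For $x<R$ its absolute value is at most $\|F\|_\infty e^{|x|}$, and this part of the integral tends to zero. Thus $I_K\to\E F(V)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stationary}]
For a positive function $f$ with finite mass and first moment, let $|f|=\int f$ and $m(f)=|f|^{-1}\int xf(x)\,dx$. Fix a bounded measurable $G$ and put
\[
 \Psi(f)=|f|^{-1}\int G(x-m(f))f(x)\,dx .
\]
The functional $\Psi$ is unchanged when $f$ is translated or multiplied by a constant. By \eqref{eq:shift}, the posterior density at time $T$ is $Z_T/|Z_T|$, and
\[
 \E G(X_T-\wh X_T)=\int\E\left[\frac{Z_T(y)\Psi(Z_T)}{|e^V|}\right]dy .
\]
Let $Z'$ be the solution started from $e^{V_y}$ and driven by the noise translated by $y$. Then $Z_T(y+\cdot)=e^{V(y)}Z_T'$, $|e^V|=e^{V(y)}|e^{V_y}|$ and $V_y(-y)=-V(y)$. The quantity inside the expectation is therefore
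\[
 e^{V(y)}\,\frac{e^{V_y(-y)}}{|e^{V_y}|}\,Z'_T(0)\Psi(Z'_T).
\]
By \eqref{eq:reroot}, its mean is $\E[e^{V(-y)}|e^V|^{-1}Z_T(0)\Psi(Z_T)]$. Integrating in $y$ and applying Lemma~\ref{lem:tilt} gives
\[
 \E G(X_T-\wh X_T)=\E[Z_T(0)\Psi(Z_T)]=\E\Psi(e^V).
\]
Since $y-m(e^V)=-m(e^{V_y})$, the same use of \eqref{eq:reroot} gives
\[
 \E\Psi(e^V)=\int\E\left[\frac{e^{V(-y)}}{|e^V|}\,G(-m(e^V))\right]dy=\E G(-\Theta)=\E G(\Theta).\qedhere
\]
\end{proof}

\subsection{Forgetting}

\begin{proof}[Proof of Proposition~\ref{prop:forget}]
Let $\cI_n$ be the mutual information between $X_0$ and $\cY_n$. We first show that $\cI_n=o(n)$. Put $\mathcal D_n(\mu)=\E[\cZ_n(\mu)\log\cZ_n(\mu)]$, and let $\mu_j$ be $\mu$ conditioned on $\Delta_j$. By \eqref{eq:shift} and translation invariance, the mutual information for the initial law $\mu_j$ is $\mathcal D_n(\delta_0)-\mathcal D_n(\mu_j)$. The chain rule gives
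\[
 \cI_n\le H+\sum_j\mu(\Delta_j)\left(\mathcal D_n(\delta_0)-\mathcal D_n(\mu_j)\right),
\]
where $H$ is the entropy of $\lfloor X_0\rfloor$. It is finite by the moment assumption. For $\alpha<1<\alpha'$, monotonicity of R\'enyi divergences in the order gives
\[
 \mathcal D_n(\delta_0)-\mathcal D_n(\mu_j)\le\frac{\log\E\cZ_n(\delta_0)^{\alpha'}}{\alpha'-1}-\frac{\log\E\cZ_n(\mu_j)^{\alpha}}{\alpha-1}.
\]
Lemma~\ref{lem:free} applies uniformly in $j$. Letting $n\to\infty$ and then $\alpha,\alpha'\to1$, we obtain $\cI_n/n\to0$.

Put $\mathcal H=\cY_n\vee\sigma(X_0)$, $z=\lfloor\wh X_n\rfloor$ and $U=Q^\infty([n,n+1],\psi_R(\cdot-z))$. Given either $\mathcal H$ or $\cY_n$, the second moment of $U$ is at most a constant $C_R$. For two densities $f,f'$ on $\R$ with second moments at most $C_R$,
\[
 \left(\int u(f-f')\,du\right)^2\le\int u^2(\sqrt f+\sqrt{f'})^2\,du\int(\sqrt f-\sqrt{f'})^2\,du\le4C_R\int f\log\frac f{f'}\,du .
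\]
Apply this to the two conditional laws of $U$. Their expected relative entropy is the conditional mutual information of $X_0$ and $U$ given $\cY_n$. This is at most $\cI_{n+1}-\cI_n$, so
\begin{equation}\label{eq:merge}
 \E\left(\E[U\mid\mathcal H]-\E[U\mid\cY_n]\right)^2\le4C_R(\cI_{n+1}-\cI_n).
\end{equation}

Let $\mathcal F$ be either of the two $\sigma$-fields. Since $X$ is a martingale,
\[
 \E[U\mid\mathcal F]-\E[X_n-z\mid\mathcal F]=\int_n^{n+1}\E\left[\psi_R(X_s-z)-(X_s-z)\mid\mathcal F\right]ds .
\]
By \eqref{eq:psiR} and Proposition~\ref{prop:track}, the right side has $L^2$ norm at most $C_\mu/R$, uniformly in $n$. Combining this with \eqref{eq:genie} and \eqref{eq:merge}, we get
\[
 0\le e^\infty(\mu,n)-e^\infty(n)=\E\left(\E[X_n\mid\mathcal H]-\wh X_n\right)^2\le8C_R(\cI_{n+1}-\cI_n)+8C_\mu^2/R^2 .
\]
Average over $n\le N$, let $N\to\infty$, and then let $R\to\infty$.
\end{proof}

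\subsection{Proof of the error asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
We begin with the model $a=\infty$. Since $\mu_V(\Delta_j)\le1$,
\[
 \mu_V(\Delta_j)\le\exp\left\{\tfrac14\Big(\sup_{\Delta_j}V-\inf_{\Delta_0}V\Big)\right\}.
\]
By the Cauchy--Schwarz inequality, the right side has mean at most $Ce^{-c|j|}$. Thus $\E\int x^4\mu_V(dx)<\infty$. Proposition~\ref{prop:track} and dominated convergence allow us to average Proposition~\ref{prop:forget} over $\mu=\mu_V$. By Proposition~\ref{prop:stationary}, $\E e^\infty(\mu_V,n)=\E\Theta^2$ for every $n$. Since $e^\infty(T)$ is nondecreasing, we conclude that
\begin{equation}\label{eq:limit}
 e^\infty(T)\uparrow\E\Theta^2\qquad\text{as }T\to\infty.
\end{equation}
Now apply \eqref{eq:genie} with $t=T$ and initial law $\mu_V$. It couples the error under $\Pp^{\infty,\delta_0}$ to $\Theta$ with mean square distance $\E\Theta^2-e^\infty(T)$. Hence this error converges in law to $\Theta$ as $T\to\infty$. Proposition~\ref{prop:forget} and \eqref{eq:limit} also give
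\begin{equation}\label{eq:inf}
 \inf_Te^\infty(\mu,T)\le\E\Theta^2\qquad\text{whenever }\int x^4\mu(dx)<\infty.
\end{equation}

Next fix $T$ and let $a\to\infty$, with $\nu=\delta_0$. For bounded continuous $g$ and $F$, \eqref{eq:bayes} gives
\[
 \E^{a,\delta_0}[g(X_T)F(\wh X_T)]=\E_0\left[L_T(\delta_0;g)\,F\left(\frac{L_T(\delta_0;x)}{L_T(\delta_0)}\right)\right].
\]
By Proposition~\ref{prop:conv}, the positivity of $\cZ_T(\delta_0)$ and \eqref{eq:shift}, this converges to the same expectation for $a=\infty$. Thus $X_T-\wh X_T$ converges in law to the error in the limiting model. By Proposition~\ref{prop:track}, also $e^a(T)\to e^\infty(T)$.

We now show that
\begin{equation}\label{eq:upper}
 \limsup_{a\to\infty}\ \sup_te^a(t)\le\E\Theta^2 .
\end{equation}
Choose $a_n\to\infty$ along which the upper limit is attained. The suprema are finite by Proposition~\ref{prop:track}, so there are times $t_n$ with $e^{a_n}(t_n)\ge\sup_te^{a_n}(t)-1/n$. Let $\nu_n$ be the law of $(\phi_{t_n},X_{t_n}-\wh X_{t_n})$ under $\Pp^{a_n,\delta_0}$. The laws $\bar\nu_n$ have bounded fourth moments. Passing to a subsequence, we may assume that they converge weakly to a law $\mu$ with finite fourth moment.

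Demodulating the data after time $t_n$ at the frequency $\wh X_{t_n}$ produces the model $\Pp^{a_n,\nu_n}$. Fix $T$, and let $F$ be a bounded continuous function of finitely many coordinates $(J,\psi)$ with $J\subset[0,T]$. Adding $F(Q^{a_n})$, computed from the demodulated data, to $\wh X_{t_n}$ gives an estimator of $X_{t_n+T}$. By monotonicity, \eqref{eq:joint} and the fourth-moment bound,
\[
 e^{a_n}(t_n)\le e^{a_n}(t_n+T)\le\E^{a_n,\nu_n}\left(X_T-F(Q^{a_n})\right)^2\longrightarrow\E^{\infty,\mu}\left(X_T-F(Q^\infty)\right)^2 .
\]
The infimum of the limit over $F$ is $e^\infty(\mu,T)$. Since $\mu$ does not depend on $T$, \eqref{eq:inf} proves \eqref{eq:upper}.

Finally, let $a\to\infty$ and $t\to\infty$ together. For each fixed $T$ we have $\liminf e^a(t)\ge e^\infty(T)$. With \eqref{eq:limit} and \eqref{eq:upper}, this gives $e^a(t)\to\E\Theta^2=16\zeta(3)$. By \eqref{eq:genie}, the error at time $t$ can be coupled to the error at time $T$ with mean square distance $e^a(t)-e^a(T)$. This distance tends to $\E\Theta^2-e^\infty(T)$, which vanishes as $T\to\infty$. Hence $X_t-\wh X_t\Rightarrow\Theta$. Returning to the original units through \eqref{eq:scales} gives \eqref{eq:main}.
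\end{proof}

\end{document}
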